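\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\bs m}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bq}{\bs q}
\newcommand{\bU}{\bs U}
\newcommand{\bphi}{\bs\phi}
\newcommand{\ein}{\bs{\hat e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}

\title{Surface ordering and lattice ground states in a Ginzburg-Landau model for a three-dimensional chiral magnet}
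\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isotropic Ginzburg-Landau energy of a cubic chiral magnet in a half-space or a film, with free surfaces and a perpendicular field. We show that the surface orders at a strictly higher temperature than the bulk. Near this temperature, and in an explicit range of fields, the ground state is an exactly periodic hexagonal lattice. No symmetry or period is prescribed for the competitors, and the lattice is stable under localized perturbations of any size. In the lower part of the field range it consists of chiral bobbers, i.e.\ skyrmions that start at the surface and end in a Bloch point. In thin films it consists of skyrmion tubes.
\end{abstract}

\section{Introduction and main results}

In magnets without inversion symmetry the Dzyaloshinskii-Moriya interaction (DMI) favours twisted magnetization fields. Its best known consequence is the hexagonal skyrmion lattice, predicted in \cite{BY,BH} as a counterpart of the Abrikosov lattice. In bulk cubic helimagnets this lattice occupies only a small pocket of the phase diagram. It never minimizes the isotropic Ginzburg-Landau energy in $\R^3$, whose ground states are uniform or conical \cite{Muehlbauer}. In films it is observed in a much larger region \cite{Yu}. The accepted explanation is an additional twist of the magnetization at a free surface \cite{RBB,Leonov}. Simulations of this effect also led to textures bound to the surface \cite{RBBK15,RBBK16}. The most prominent one is the \emph{chiral bobber}, a skyrmion that ends below the surface in a point singularity, which was later observed in \cite{Zheng}.

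Rigorous results mainly concern planar models. Isolated skyrmions were constructed in \cite{Melcher}, and their uniqueness and symmetry have recently been established in several regimes \cite{DMSS,Duan,Li}. For the phase diagram of extended states see \cite{SSW}. Li and Melcher \cite{LM} constructed lattice solutions of the planar Ginzburg-Landau model by equivariant bifurcation and examined their stability under perturbations with the same periods. Their hexagonal solution, obtained at zero field, is unstable. They point to the expectation that a Zeeman field makes the skyrmion lattice a global minimizer, and they leave stability under general perturbations open.

We address both questions in the three-dimensional model from which theirs is derived, without any anisotropy. Here the lattice is created by the surface alone.

Let $I=(0,d)$ with $0<d\le\infty$. We consider fields $\m(x,z)\in\R^3$ on $\R^2\times I$, with no boundary condition, and the energy density
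\begin{equation}\label{eq:density}
e(\m)=\frac12|\nabla\m|^2+\m\cdot(\nabla\times\m)+\frac\lambda2|\m|^2+\frac14|\m|^4-h\,m_3 .
\end{equation}
The DMI constant and the quartic coefficient have been scaled to one. The parameter $\lambda$ is proportional to $T-T_C$, and $h\ge0$ is the field. The bulk orders at $\lambda=1$, cf.\ \cite[Theorem 1]{LM}. For $\lambda>0$ the uniform state is $M\ein_3$, where $h=\lambda M+M^3$. We subtract its energy and a horizontal divergence, and set
\[
\tilde e(\m)=e(\m)-e(M\ein_3)-M(\nabla\times\m)_3,
\qquad
E_\Lambda(\m)=\fint_{\R^2/\Lambda}\int_I\tilde e(\m)\dif z\dif x .
\]
Here $\Lambda\subset\R^2$ is a lattice of arbitrary shape and size, and $\m-M\ein_3\in H^1(\R^2/\Lambda\times I)$.

\paragraph{Euclidean symmetry.}
The energy is invariant under the translations $(\tau_y\m)(x,z)=\m(x+y,z)$ and the joint rotations $\m\mapsto\bs R\m(R^Tx,z)$, where $R\in SO(2)$ and $\bs R=\mathrm{diag}(R,1)$. We call their compositions \emph{motions}.

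We first discuss the onset of order. For a unit vector $e\in\R^2$ and a profile $f:I\to\R^3$ let $f_e=(if_1e+if_2e^\perp,f_3)$ and $f_\parallel^2=f_1^2+f_2^2$. On waves $f_e(z)\exp(ik\,e\cdot x)$, twice the exchange and DMI energy is
\begin{equation}\label{eq:form}
\int_I (f_1'+f_2)^2+(f_2'-f_1)^2+(f_3')^2+k^2|f|^2-f_\parallel^2-4kf_2f_3\dif z .
\end{equation}
Let $\omega_d(k)$ be the infimum of \eqref{eq:form} over $\|f\|_{L^2}=1$, and let $\lambda_d=-\min_{k\ge0}\omega_d(k)$. At $h=0$, the state $\m\equiv0$ is minimizing on every lattice if and only if $\lambda\ge\lambda_d$. We call the thickness $d$ \emph{regular} if
\begin{itemize}
\item the minimum is attained at a single $k_d>0$;
\item $\omega_d(k_d)$ is a simple isolated eigenvalue and $\omega_d''(k_d)>0$;
\item its normalized eigenfunction $f$ satisfies $g:=\int_I f_3\,(f_3^2+\frac12f_\parallel^2)\dif z\ne0$.
\end{itemize}
We then choose the sign of $f$ so that $g>0$.

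\begin{theorem}\label{thm:surface}
The half-space orders before the bulk: $1.156<\lambda_\infty<1.16$. The thickness $d=\infty$ is regular. So are all sufficiently small $d$ and an unbounded set of finite $d$.
\end{theorem}

This is a magnetic analogue of surface superconductivity \cite{SJdG,FH}. To describe the ordered phase, define
\begin{gather*}
n=\int_If_3^2,\qquad t_0=\int_I|f|^4+2f_3^4,\qquad t_1=2\int_If_\parallel^4,\\
\sigma_1=\max\Big\{\frac{t_0}2-\frac{t_1}4,\ \frac{t_0+t_1}8\Big\},\qquad \sigma_2=\frac{5t_0}4+\frac{t_1}2,\\
\mu(\sigma)=\Big(1+2n+g^2\Big(\frac{4\sigma_2}{\sigma^2}-\frac6\sigma\Big)\Big)^{-1/2},\qquad \mu_i=\mu(\sigma_i).
\end{gather*}
By the Cauchy-Schwarz inequality $g^2\le n\sigma_2$. Hence $\mu(\sigma)$ is well defined and increasing on $(0,\sigma_2]$, and $0<\mu_1<\mu_2$. For $\mu=\mu(\sigma)$ we set $A=\mu g/\sigma$ and
\[
\bU_0(X,z)=-A\sum_{e^6=1}f_e(z)\exp(i\,e\cdot X),
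\]
where $\R^2\cong\C$. This field lives on a hexagonal torus $\T=\R^2/\Lambda_0$. Temperature and field are parametrized by
\[
\lambda=\lambda_d-\eps^2,\qquad M=\mu\eps .
\]

\begin{theorem}\label{thm:main}
Let $d$ be regular. The following holds for all sufficiently small $\eps>0$, locally uniformly in $\mu$.
\begin{enumerate}
\item[(i)] If $\mu_1<\mu<\mu_2$, there is a critical point with sixfold symmetry,
\[
\m_\eps(x,z)=\eps\big(\mu\ein_3+\bU_\eps(k_\eps x,z)\big),\qquad
\|\bU_\eps-\bU_0\|_{H^1(\T\times I)}+|k_\eps-k_d|=O(\eps^2),
\]
with average energy $E_*=-6(\sigma_2-\sigma)A^4\eps^4+O(\eps^6)$. For every lattice $\Lambda$ and every $\Lambda$-periodic $\m$,
\[
E_\Lambda(\m)\ge E_* ,
\]
with equality if and only if $\m$ is the image of $\m_\eps$ under a motion.
\item[(ii)] If $\mu>\mu_2$, then $M\ein_3$ is the unique minimizer on every lattice.
\end{enumerate}
\end{theorem}

The smallness of $\eps$ does not depend on $\Lambda$. The competitors therefore include defects, polycrystals and approximants of quasiperiodic fields. Since $A$ stays positive as $\mu\uparrow\mu_2$, the transition to the uniform state is of first order on this scale.

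\begin{corollary}\label{cor:stability}
In case (i), every nonzero $\bphi\in H^1(\R^2\times I)$ that vanishes for large $|x|$ satisfies
\[
\int_{\R^2\times I}\tilde e(\m_\eps+\bphi)-\tilde e(\m_\eps)>0 .
\]
In particular, the Hessian at $\m_\eps$ is nonnegative on $H^1(\R^2\times I)$. Moreover, if $\m-M\ein_3$ is bounded in $H^1(B\times I)$ uniformly over unit discs $B$, then
$\liminf_{r\to\infty}\fint_{[-r,r]^2}\int_I\tilde e(\m)\ge E_*$.
\end{corollary}

The topology of the ground state depends on the thickness. If $\m_\eps(\cdot,z)$ has no zeros, its \emph{skyrmion number at depth $z$} is the degree of $\m_\eps/|\m_\eps|$ on a primitive cell.

\begin{theorem}\label{thm:topology}
Let $d=\infty$ or let $d$ be sufficiently small. There is $\mu_*\in(\mu_1,\mu_2]$ such that the following holds for $\mu_1<\mu<\mu_*$ and small $\eps$.
\begin{enumerate}
\item[(i)] If $d=\infty$, then $\m_\eps$ is a lattice of chiral bobbers. The skyrmion number is $-1$ at the surface and $0$ at large depth, and $\m_\eps$ has a zero on each sixfold axis.
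\item[(ii)] If $d$ is small, then $\m_\eps$ has no zeros and the skyrmion number is $-1$ at every depth.
\end{enumerate}
\end{theorem}

\begin{remark}
For orientation, $k_\infty\approx0.89$, $\mu_1\approx0.4$ and $\mu_2\approx0.8$ in the half-space; these values are not used. The threshold $\mu_2$ is sharp, while $\mu_1$ is a limit of the method. We do not identify the ground states for $\mu\le\mu_1$ or far below $\lambda_d$, and we do not decide whether intermediate thicknesses are regular.
\end{remark}

The main difficulty is that a whole circle of wave vectors becomes critical at $\lambda_d$. A finite-dimensional reduction therefore cannot be uniform in $\Lambda$. We proceed in two steps. First we write the leading part of the energy as an average of local squares that vanish exactly on hexagonal patterns. Then we remove the first-order part of the remainder by a null Lagrangian, so that the squares absorb the rest.

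The first step uses the fact that four vectors on a circle with sum zero form two opposite pairs. This is familiar from harmonic analysis \cite{Zygmund} and from formal amplitude equations \cite{MNT}. The certificate is in the spirit of linear programming bounds \cite{CE}. Null Lagrangians are used in a related way for the Cauchy-Born rule \cite{FT,CDKM} and for the crystallization of particles \cite{MS}; see also \cite{Theil}. The flux in our construction is modelled on the Irving-Kirkwood formula \cite{IK}.

Section \ref{sec:prelim} factorizes the linearized operator and gives an a priori bound. Section \ref{sec:bounds} contains the sum of squares and the proof of Theorem \ref{thm:main}(ii). In Section \ref{sec:bif} we construct $\m_\eps$ and prove Theorem \ref{thm:topology}. Minimality is proved in Section \ref{sec:min}. The eigenvalue problem behind Theorem \ref{thm:surface} is solved in the Appendix.

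\section{Preliminaries}\label{sec:prelim}

We fix a regular $d$. Constants never depend on $\eps$ or $\Lambda$. All constructions depend continuously on $\mu$, so the estimates are locally uniform in $\mu$.

\subsection{Rescaling and function spaces}
For periodic functions, $\av{\cdot}$ is the average over a cell combined with the integral over $I$, and $\av{\cdot,\cdot}$ is the associated scalar product. For a functional $F$ and a periodic field $\bv$, we write $\av F=\fint F(\tau_y\bv)\dif y$.

Let $L\ge0$ be the operator of the form $\int|\nabla\bv|^2+2\bv\cdot(\nabla\times\bv)+\lambda_d|\bv|^2$ on $H^1$. With $\m=\eps(\mu\ein_3+\bv)$ we have $E_\Lambda(\m)=\eps^4\cE(\bv)$, where
\begin{equation}\label{eq:rescaled}
\cE(\bv)=\frac{\av{\bv,L\bv}}{2\eps^2}+\av{W(\bv)},\qquad
W(\bv)=\frac{\mu^2-1}2|\bv|^2+\frac14\big(2\mu v_3+|\bv|^2\big)^2 .
\end{equation}

Let $H_p$ and $L_p$ consist of the fields whose product with $(1+|x|^2)^{-p/2}$ lies in $H^1(\R^2\times I)$ and $L^2(\R^2\times I)$, respectively. Their norms are $\|\cdot\|_p$ and $|\cdot|_p$. From now on $B$ is the unit disc centred at $0$, and $\|\cdot\|_B$ is the norm of $H^1(B\times I)$. Fourier multipliers act in $x$ and may be operator valued. By Plancherel's theorem and duality, a multiplier that is bounded with all its derivatives is bounded on every polynomially weighted $L^2$ space.

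\subsection{A square root of the linearization}
Write $\xi=ke$ with $|e|=1$. In the coordinates $(f_1,f_2,f_3)$ of \eqref{eq:form}, the symbol $L(\xi)$ is a real operator depending only on $k$. Any multiplier with this property preserves real fields and commutes with motions.

For $k$ near $k_d$, let $\Pi(k)$ be the projection onto the lowest eigenfunction. The orthogonal group of $L^2(I;\R^3)$ is connected in the norm topology \cite{Kuiper}. So there is a smooth path $O(k)$, $0\le k\le k_d$, in this group with $O=-1$ near $0$ and $O=1-2\Pi(k)$ near $k_d$. Set
\[
\cP(\xi)=O(k)\sqrt{L(\xi)}\quad(k<k_d),\qquad \cP(\xi)=\sqrt{L(\xi)}\quad(k\ge k_d).
\]
Then $\cP^*\cP=L$. Near the critical circle $k=k_d$,
\begin{equation}\label{eq:root}
\cP=\sqrt L\,(1-\Pi)+\operatorname{sign}(k-k_d)\sqrt{\omega_d(k)+\lambda_d}\;\Pi .
\end{equation}
The scalar factor is smooth with a simple zero, so $\cP$ is smooth everywhere.

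Away from the circle, $L(\xi)\ge c(1+k^2)$, and $L(\xi)-L(0)$ is a matrix polynomial of degree two. Differentiating the formula $\sqrt L=\pi^{-1}\int_0^\infty s^{-1/2}L(L+s)^{-1}\dif s$ gives
\begin{equation}\label{eq:symbol}
\|\partial_\xi^\alpha\cP(\xi)\phi\|_{L^2(I)}\le C_\alpha(1+k)^{-|\alpha|}\big(\|\phi'\|_{L^2(I)}+(1+k)\|\phi\|_{L^2(I)}\big).
\end{equation}
The inverse satisfies the corresponding bounds away from the circle. In particular $\cP:H_p\to L_p$ is bounded for all $p$.

Fix a radial $\chi\in C_c^\infty(\R^2\setminus\{0\})$ that equals $1$ near the circle. To a field $\bv$ we associate a real scalar function $\psi=\psi[\bv]$ and a field $\bv^\flat$ by
\[
\hat\psi(\xi)=\chi(\xi)\int_I\overline{f_e}\cdot\hat\bv(\xi,z)\dif z,\qquad \widehat{\bv^\flat}=f_e\hat\psi .
\]
The symbols of $\bv\mapsto\bv-\bv^\flat$ and $\bv\mapsto(\Delta+k_d^2)\psi$ annihilate $f_e$ on the circle. By \eqref{eq:root}, their products with $\cP^{-1}$ are smooth. Thus
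\begin{equation}\label{eq:factor}
\bv-\bv^\flat=K_1\cP\bv,\qquad(\Delta+k_d^2)\psi=K_2\cP\bv,
\end{equation}
where $K_1:L_p\to H_p$ is bounded for all $p$ and $K_2$ has a smooth symbol of compact support. In particular, on the plane and on every torus,
\begin{equation}\label{eq:garding}
\|\bv\|_{H^1}\le C\big(\|\cP\bv\|_{L^2}+\|\psi\|_{L^2}\big).
\end{equation}

Let $c_j(\bv)$ be the value at $x=0$ of the function with Fourier transform $e^j\hat\psi$, where $e=\xi/|\xi|\in\C$. For an integer $J\ge6$, the vector $\bs c(\bv)=(c_j(\bv))_{|j|\le J}$ lies in the real Euclidean space
\[
V_J=\{\bs c\in\C^{2J+1}:\ \bar c_j=(-1)^jc_{-j}\}.
\]
Rotations act isometrically on $V_J$, and $\bs c$ is continuous on every $H_p$.

\begin{lemma}\label{la:jet}
For every $\delta>0$ there are $J$ and $C$ such that
\[
\|\bv\|_B\le\delta\|\bv\|_{10}+C\big(|\bs c(\bv)|+|\cP\bv|_{30}\big).
\]
\end{lemma}

\begin{proof}
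By \eqref{eq:factor} it suffices to estimate $\bv^\flat$. Its value at $x\in B$ is obtained by applying the multiplier $f_e\exp(i\xi\cdot x)$ to $\psi$ and evaluating at $0$. Replace the exponential by $\exp(ik_d\,e\cdot x)$. The difference is smoothly divisible by $|\xi|^2-k_d^2$, so the error is at most $C|\cP\bv|_{30}$. The terms of degree less than $J$ in the exponential series involve only $\bs c(\bv)$. The remainder tends to zero with all derivatives in $(x,\xi)\in B\times\operatorname{supp}\chi$ as $J\to\infty$.
\end{proof}

\subsection{An a priori bound}

\begin{lemma}\label{la:apriori}
For small $\eps$, the energy $\cE$ has a minimizer on every lattice. Uniformly over all lattices and all minimizers,
\[
\sup_y\eps^2\|\tau_y\bv\|_{10}^4\to0\qquad\text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
We have $W(\bv)+\frac12|\bv|^2\ge\frac1{12}|\bv|^4$. By \eqref{eq:garding}, the form $\frac1{2\eps^2}\|\cP\bv\|_{L^2}^2-\frac12\|\bv\|_{L^2}^2+C\|\psi\|_{L^2}^2$ is positive definite. On a torus, $\bv\mapsto\psi$ has finite rank. It is also bounded on $L^4$, since $f\in L^{4/3}(I)$ (for $d=\infty$ see \eqref{eq:profile}). Hence $\cE$ is coercive and weakly lower semicontinuous, and minimizers exist.

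For a minimizer $\bv$ let $\bu=\eps\bv$, $\rho=\exp(-\eps|x|)$, $\bw=\rho\bu$ and $Y=\int\rho^2|\bu|^4$. We test the Euler-Lagrange equation on $\R^2\times I$ with $\rho^2\bu$. Since $\bu\cdot(\nabla\rho\times\bu)=0$ and $W'(\bv)\cdot\bv\ge\frac12|\bv|^4-C|\bv|^2$, we obtain
\[
\|\cP\bw\|_{L^2}^2+\tfrac12Y\le C\eps^2\|\bw\|_{L^2}^2 .
\]
H\"older's inequality gives $\|\psi[\bw]\|_{L^2}^2\le C\eps^{-1}Y^{1/2}$ and $\|\psi[\bw]\|_{L^4}^4\le CY$. Together with \eqref{eq:garding} this yields $\|\cP\bw\|_{L^2}^2+Y\le C\eps^2$.

The functions $\eps^{-1/2}\psi[\bw]$ are thus bounded in $L^4(\R^2)$ and have Fourier support in a fixed annulus. By \eqref{eq:factor}, any weak limit as $\eps\to0$ solves $(\Delta+k_d^2)\psi=0$. Each angular mode of this limit is a multiple of a Bessel function and lies in $L^4(\R^2)$, so it vanishes. Therefore $\|\bw^\flat\|_B=o(\eps^{1/2})$, while $\|\bw-\bw^\flat\|_B=O(\eps)$. This shows $\|\bv\|_B=o(\eps^{-1/2})$. The same argument applies to all translates of $\bv$.
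\end{proof}

\section{Energy bounds on lattices}\label{sec:bounds}

Call $\cC$ a \emph{remainder operator} if it is a real polynomial map of degree at most three with $\cC(0)=0$ that commutes with motions and is continuous from $H_p$ to $L_{3p}$ for all $p\ge0$. Two averages are \emph{equivalent}, written $\simeq$, if they differ by $\av{\cP\bv,\cC(\bv)}$ for one such $\cC$ and all periodic $\bv$. For rotation invariant averages it suffices that $\cC$ commute with translations, since we can then average it over $SO(2)$.

Factoring $\bv-\bv^\flat$ out of $W(\bv)-W(\bv^\flat)$ and using \eqref{eq:factor} and $H^1\subset L^2\cap L^6$, we find
\begin{equation}\label{eq:flat}
\av{W(\bv)}\simeq\av{W(\bv^\flat)} .
\end{equation}

Let $F$ be a real, rotation invariant polynomial functional of $\psi$ of degree at most four, with smooth symbols. The average of its part of degree $l$ depends only on the symmetrized symbol $F_l(\xi_1,\dots,\xi_l)$ on $\sum\xi_i=0$. We define the \emph{traces} of $F$ by
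\[
T_2=F_2(\xi,-\xi),\qquad T_3=F_3(\xi_1,\xi_2,\xi_3),\qquad T_4(\theta)=3F_4(\xi,-\xi,\xi',-\xi').
\]
Here all vectors have length $k_d$, $\xi_1+\xi_2+\xi_3=0$, and $\theta$ is the angle between $\xi$ and $\xi'$. The traces are real, and $T_4$ is smooth, even and $\pi$-periodic.

\begin{lemma}\label{la:division}
If $F(0)=0$ and all traces vanish, then $\av F\simeq0$.
\end{lemma}

\begin{proof}
The linear part has average zero because $\chi(0)=0$. Let $r_i=|\xi_i|^2-k_d^2$. For $l=2,3,4$ we claim that $F_l=\sum_ir_iF_{l,i}$ on $\sum\xi_i=0$, with smooth $F_{l,i}$. Then $\av F$ is the average of $(\Delta+k_d^2)\psi$ times a cubic polynomial with smooth symbols, and \eqref{eq:factor} concludes the proof.

By a partition of unity the claim is local, and it is trivial where some $r_i\ne0$. The symbol $F_l$ vanishes on the common zero set of the $r_i$. For $l=4$ this uses that four vectors of equal length with sum zero form two opposite pairs. For $l=2$ we divide by $r_1$. If $l\ge3$ and the $\xi_i$ are not all collinear, the differentials $\mathrm dr_i$ are independent and Taylor's formula applies.

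Up to permutation, the only remaining case is $\xi_1=\xi_2=-\xi_3=-\xi_4$. Nearby we use as coordinates $r_1,r_2,r_3$, the direction of $\xi_3$, and the angles $a,b$ from $-\xi_3$ to $\xi_1,\xi_2$. On $r_1=r_2=r_3=0$ we have
\[
r_4=8k_d^2\sin\frac a2\,\sin\frac b2\,\cos\frac{a-b}2 .
\]
There $F_4$ vanishes for $a=0$ and for $b=0$. It is therefore smoothly divisible by $ab$, and hence by $r_4$.
\end{proof}

Let $\cM_0$ be the orbit of $\bv_0=\bU_0(k_dx,z)$ under motions. Its image $\bs c(\cM_0)$ consists of the vectors
\begin{equation}\label{eq:six}
c_j=\sum_{e^6=\varkappa}a_e\,e^j
\end{equation}
with $|\varkappa|=1$ and $a_e=-A\exp(ie\cdot X)$ for some $X\in\R^2$. Since $J\ge6$, the vector $\bs c$ determines $\varkappa$ and the $a_e$ smoothly. So $\bs c$ embeds the compact three-manifold $\cM_0$ into $V_J$.

\begin{lemma}\label{la:quadrics}
There is a polynomial map $G_1$ of degree two on $V_J$, equivariant for an orthogonal action of $SO(2)$ on its target, with the following properties. Its zero set is $\bs c(\cM_0)$. At each zero, $\ker\mathrm dG_1$ is the tangent space of $\bs c(\cM_0)$. For large $|\bs c|$ we have $|G_1(\bs c)|\ge|\bs c|^2/C$.
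\end{lemma}

\begin{proof}
By scaling let $A=1$. Consider the space of real polynomials of degree at most two that vanish on $\bs c(\cM_0)$. As components of $G_1$ we take an orthonormal basis of it, for a rotation invariant scalar product. With $\zeta=\exp(i\pi/3)$, we use the real and imaginary parts of
\[
c_{l+6}c_j-c_lc_{j+6},\qquad
\frac16\sum_{j=0}^5|c_j|^2-6,\qquad
\frac{\zeta^j}6\sum_{l=0}^5\zeta^{-2l}c_lc_{j-l}+c_j\quad(0\le j\le5).
\]
On vectors of the form \eqref{eq:six} with arbitrary $a_e$, these equal
\[
0,\qquad\sum_e|a_e|^2-6,\qquad\sum_e(a_{\zeta e}a_{\bar\zeta e}+a_e)e^j .
\]
So they vanish on $\bs c(\cM_0)$.

Let $\bs c^-=(c_j)_{-J\le j\le J-6}$ and $\bs c^+=(c_{j+6})_{-J\le j\le J-6}$. On $V_J$ we have $|\bs c^+|=|\bs c^-|$. If $\bs c\ne0$ and the first family vanishes, then $\bs c^+=\varkappa\bs c^-$ with $|\varkappa|=1$. Thus \eqref{eq:six} holds with $a_{-e}=\bar a_e$. In particular the quadratic parts of the first two families vanish only at $0$, which gives the growth.

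Let $a_1,a_2,a_3$ be the amplitudes of three directions with sum zero. The third family gives $\bar a_2\bar a_3=-a_1$ and its cyclic permutations. With the second equation this means $|a_i|=1$ and $a_1a_2a_3=-1$, which describes $\bs c(\cM_0)$.

Now let $\dot{\bs c}\in\ker\mathrm dG_1$ at such a point. Linearizing the first family gives $\dot{\bs c}^+-\varkappa\dot{\bs c}^-=\dot\varkappa\,\bs c^-$ for some $\dot\varkappa\in\C$, and $|\bs c^+|=|\bs c^-|$ gives $\Re\bar\varkappa\dot\varkappa=0$. After subtracting an infinitesimal rotation we have $\dot\varkappa=0$. Then $\dot{\bs c}$ has the form \eqref{eq:six} with amplitudes $s_ia_i$. The third family gives $\bar s_2+\bar s_3=s_1$ cyclically. Hence the $s_i$ are imaginary with sum zero, which is an infinitesimal translation.
\end{proof}

We next compute the traces of $4\int_IW(\bv^\flat)\dif z$. From $f_e\cdot f_{e'}=f_3^2-f_\parallel^2\cos\theta$ we get
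\[
T_2=2\mu^2(1+2n)-2,\qquad T_3=4\mu g,\qquad T_4=t_0+t_1\cos^2\theta .
\]
Note that $\sigma_2=T_4(\pi/3)+T_4(0)/4$. Counting the pairs, triples and quadruples of wave vectors with sum zero gives
\begin{equation}\label{eq:ray}
4\av{W(s\bv_0)}=6T_2A^2s^2-12T_3A^3s^3+24\sigma_2A^4s^4 .
\end{equation}
The definitions of $\mu(\sigma)$ and $A$ say that
\begin{equation}\label{eq:traces}
T_3=4A\sigma,\qquad T_2=12A^2\sigma-8A^2\sigma_2 .
\end{equation}
Hence $s=1$ is a nondegenerate local minimum of \eqref{eq:ray}, and $\cE_0:=\av{W(\bv_0)}=-6(\sigma_2-\sigma)A^4$.

\begin{proposition}\label{prop:squares}
Let $\mu_1<\mu<\mu_2$ and $J\ge6$. There are $\eta>0$, a remainder operator $\cC$, and an equivariant $\C^2$-valued quadratic polynomial $G_2$ in $\psi$, with smooth symbols and vanishing on $\cM_0$, such that for all periodic $\bv$
\begin{equation}\label{eq:squares}
\av{W(\bv)}=\cE_0+\av{\eta|G_1\circ\bs c|^2+|G_2|^2}+\av{\cP\bv,\cC(\bv)} .
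\end{equation}
\end{proposition}

\begin{proof}
We first take $\eta=0$. Set
\[
b_0=\tfrac23(\sigma_2-\sigma),\qquad b_1=\tfrac12T_4(0)-b_0,\qquad H(\theta)=T_4(\theta)-b_0-b_1\cos2\theta .
\]
Then $H(0)=b_0+b_1$ and $H(\pi/3)=\sigma$. The inequalities $\sigma_1<\sigma<\sigma_2$ say exactly that $b_0$, $b_1$ and $H(\pi/2)$ are positive. As $H$ is affine in $\cos^2\theta$, it is positive everywhere.

Choose a smooth, even, $2\pi$-periodic $\varsigma\ge0$ with $\varsigma(\theta)^2+\varsigma(\pi-\theta)^2=1$ and $\varsigma=0$ on $[0,\pi/3]$. For $l=0,1$, let $D_l$ be the quadratic form in $\psi$ with symbol $(-ee')^l\sqrt{H(\theta)}\,\varsigma(\theta)$, evaluated at $x=0$. Here $ee'$ is the complex product of the two directions. Put
\[
S_l=D_l+2(-1)^lA\sqrt\sigma\,c_{2l}-6A^2\sqrt{H(0)}\,\delta_{l0}.
\]
On $\cM_0$ only the angles $\pi$ and $\pm2\pi/3$ contribute to $D_l$. In the second case $e''=e+e'$ satisfies $ee'=(e'')^2$ and $a_ea_{e'}=-Aa_{e''}$. It follows that $S_l=0$ on $\cM_0$.

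Summing over the three ways of pairing $\xi,-\xi,\xi',-\xi'$, we see that $|S_l|^2$ has quartic trace
\[
H(0)\cos2l\theta+H(\theta)\big(\varsigma(\theta)^2+\varsigma(\pi-\theta)^2\big)=H(0)\cos2l\theta+H(\theta).
\]
Its cubic trace is $4A\sigma$, and its quadratic trace is $4A^2\sigma-12A^2H(0)\delta_{l0}$. Let $G_2$ have the components $\frac12(b_l/H(0))^{1/2}S_l$. By \eqref{eq:traces}, $4|G_2|^2$ has the traces $T_2,T_3,T_4$. Now \eqref{eq:flat} and Lemma \ref{la:division} give \eqref{eq:squares}; the constant is identified by inserting $\bv_0$.

For small $\eta>0$ we repeat the construction with the traces $T_l'$ of $4\int_IW-4\eta|G_1\circ\bs c|^2$. We keep $A$ and use $\sigma'=T_3'/(4A)$ and $\sigma_2'=T_4'(\pi/3)+T_4'(0)/4$. The positivity of $b_0$, $b_1$ and $H$ persists. Since $G_1$ vanishes on $\bs c(\cM_0)$, the point $s=1$ remains critical for the analogue of \eqref{eq:ray}. This is the second identity in \eqref{eq:traces} for the new traces.
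\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Use the same construction with $\eta=0$, $\sigma=\sigma_2$ and $A=\mu g/\sigma_2$. Then $b_0=0$, and the squares reproduce $T_3$ and $T_4$. The quadratic trace left over is $T_2-4A^2\sigma_2=2(\mu^2/\mu_2^2-1)>0$. Thus
\[
\cE(\bv)\ge\frac1{4\eps^2}\av{|\cP\bv|^2}+c\fint\psi^2-\eps^2\av{|\cC(\bv)|^2}.
\]
For a minimizer, the last term is $o(1)\av{|\bv|^2+|\nabla\bv|^2}$ by Lemma \ref{la:apriori}. Since $\cE(\bv)\le0$, \eqref{eq:garding} gives $\bv=0$.
\end{proof}

\section{Bifurcation on hexagonal lattices}\label{sec:bif}

From now on $\mu_1<\mu<\mu_2$. As in \cite{LM} we work with fields fixed by the rotation through $\pi/3$. In addition we treat the lattice spacing as an unknown, so that the solution carries no average stress. Write $\cP_k$ for the multiplier $\cP(k\,\cdot)$ on $\T$. Let $\bs\Sigma_0$ be the field on $\T\times I$ defined by $\bs\Sigma_0(k_dx,z)=-\cC(\bv_0)(x,z)$.

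\begin{proposition}\label{prop:branch}
For small $\eps$ there is a sixfold symmetric pair $(\bU_\eps,k_\eps)=(\bU_0,k_d)+O(\eps^2)$ with the following properties.
\begin{enumerate}
\item[(i)] The pair $(\bU_\eps,k_\eps\mathrm{Id})$ is a critical point of $(\bU,K)\mapsto\cE(\bU(Kx,z))$ on $H^1(\T\times I)\times GL_2(\R)$. The critical value is $\cE_\eps=\cE_0+O(\eps^2)$.
\item[(ii)] We have $\bU_\eps\to\bU_0$ in $H^1\cap L^\infty$ and $\eps^{-2}\cP_{k_\eps}\bU_\eps\to\bs\Sigma_0$ in $L^2$, together with all horizontal derivatives.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:symbol}, the map $(\bU,k)\mapsto\bs Z=\cP_k\bU$ is smooth from symmetric $H^1$ fields to symmetric $L^2$ fields. At $k=k_d$ the multiplier is invertible except on the six shortest nonzero dual vectors. There a symmetric field is given by one real profile, and kernel and cokernel are spanned by $f$. By \eqref{eq:root}, $\partial_k\cP_k\bU_0$ has a nonzero component in the cokernel. Hence $\bs Z$ and $s=\av{\bU,\bU_0}/\av{\bU_0,\bU_0}$ are smooth local coordinates near $(\bU_0,k_d)$, and $\bs Z=0$ corresponds to $(s\bU_0,k_d)$.

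In these coordinates $\cE=\av{|\bs Z|^2}/(2\eps^2)+w(\bs Z,s)$, where $w=\av W$ is smooth. By \eqref{eq:squares},
\[
w(\bs Z,1)\ge\cE_0-\av{\bs Z,\bs\Sigma_0}+o(\|\bs Z\|_{L^2}),
\]
so $\partial_{\bs Z}w(0,1)=-\bs\Sigma_0$. With $\bs Z=\eps^2\bs\Sigma$, the equations for a critical point are
\[
\bs\Sigma+\partial_{\bs Z}w(\eps^2\bs\Sigma,s)=0,\qquad\partial_sw(\eps^2\bs\Sigma,s)=0 .
\]
At $\eps=0$ they have the solution $(\bs\Sigma_0,1)$, which is nondegenerate by \eqref{eq:ray}. The implicit function theorem gives the branch.

By symmetric criticality, $\bU_\eps$ is critical among all fields on $\T\times I$. The derivative of the energy in $K$ is a $2\times2$ matrix that commutes with the rotation through $\pi/3$. Its antisymmetric part vanishes by the invariance under $(\bU,K)\mapsto(\bs R\bU,KR^T)$. Its trace vanishes by criticality in $k$. So it is zero, which proves (i).

The equation $L\bv=-\eps^2W'(\bv)$ and elliptic regularity bound $\bU_\eps$ and all its horizontal derivatives in $H^2$. The equation $\cP_{k_\eps}^*\bs\Sigma=-W'(\bU_\eps)$ then bounds all horizontal derivatives of $\bs\Sigma$ in $L^2$. Interpolation gives (ii).
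\end{proof}

\paragraph{Topology of the bifurcation solution.}
With $\psi_0=-A\sum_{e^6=1}\exp(ie\cdot X)$ we have
\[
\mu\ein_3+\bU_0=\big(f_1\nabla\psi_0+f_2\nabla^\perp\psi_0,\ \mu+f_3\psi_0\big).
\]

\begin{proof}[Proof of Theorem \ref{thm:topology}]
Suppose that at some depth
\begin{equation}\label{eq:reversal}
f_\parallel(z)\neq0\qquad\text{and}\qquad6gf_3(z)>\sigma .
\end{equation}
Then the horizontal component vanishes only at the critical points of $\psi_0$. In each cell these are a nondegenerate minimum with value $-6A$ and five points with value $2A$ or $3A$. Since $\mu=A\sigma/g$, the vertical component is negative at the minimum and positive at the other five points. So the field has no zeros at this depth. The direction $-\ein_3$ is attained once, with positive horizontal Jacobian, and the degree is $-1$. By uniform convergence the same holds for $\m_\eps$.

In the Appendix we verify \eqref{eq:reversal} with $\sigma=\sigma_1$, at $z=0$ if $d=\infty$ and on all of $[0,d]$ if $d$ is small. It persists for $\sigma$ in an interval above $\sigma_1$, which defines $\mu_*$. This proves (ii) and the first claim in (i).

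If $d=\infty$, then $\bU_\eps\to0$ uniformly as $z\to\infty$, so the degree is $0$ at large depth. On a sixfold axis the horizontal component vanishes by symmetry, and the vertical component changes sign.
\end{proof}

\section{Global minimality of the bifurcation solutions}\label{sec:min}

Let $\cM_\eps$ be the orbit of $\bU_\eps(k_\eps x,z)$ under motions. It is parametrized by
\[
\iota_\eps(X,R)=\bs R\,\bU_\eps(X+k_\eps R^Tx,z),\qquad(X,R)\in\T\times SO(2),
\]
modulo a free action of $\Z_6$. By Proposition \ref{prop:branch}, $\iota_\eps\to\iota_0$ in $C^8$ with values in $H_{10}$, and $\bs c\circ\iota_\eps\to\bs c\circ\iota_0$ in $C^\infty$.

If $\bs c(\bv)$ lies in a small fixed neighbourhood of $\bs c(\cM_0)$, let $\pi\bv\in\cM_\eps$ be the point for which $\bs c(\pi\bv)$ is nearest to $\bs c(\bv)$. Let $\varphi$ be a smooth rotation invariant function of $\bs c(\bv)$, supported in this neighbourhood and equal to $1$ near $\bs c(\cM_0)$. With $\gamma^{-1}=\eps^{-2}-2$, define
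\begin{align*}
G(\bv)&=\big(\cP\bv,\ \sqrt\eta\,G_1(\bs c(\bv)),\ G_2(\bv)\big),&
G_*(\bv)&=\varphi\,G(\pi\bv),\\
Z(\bv)&=\big(\cP\bv+\gamma\,\cC(\bv)\big)\big|_{B\times I},&
\Gamma(\bv)&=\varphi\,\gamma^{-1}Z(\pi\bv).
\end{align*}
The first component of $G$ is measured in $L_{30}$, and $Z,\Gamma$ in $L^2(B\times I)$. In both spaces we normalize the horizontal weight to have integral one. Completing squares in \eqref{eq:rescaled} and \eqref{eq:squares} gives the exact identity
\begin{equation}\label{eq:identity}
\cE(\bv)=\cE_0+\Big\langle\|G-G_*\|^2+\frac1{2\gamma}\|Z-\gamma\Gamma\|^2+F\Big\rangle,
\end{equation}
where
\[
F=2(G,G_*)-\|G_*\|^2+(Z,\Gamma)-\frac\gamma2\|\Gamma\|^2-\frac\gamma2\big\|\cC(\bv)|_{B\times I}\big\|^2 .
\]

Both squares in \eqref{eq:identity} vanish on $\cM_\eps$, and $F$ is rotation invariant. Since $G=0$ on $\cM_0$, we have $G\circ\iota_\eps\to0$ in $C^8$. Proposition \ref{prop:branch}(ii) gives $\gamma^{-1}Z\circ\iota_\eps\to0$ in $C^8$. Consequently
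\begin{equation}\label{eq:small}
\begin{gathered}
F\to0\ \text{ in $C^8$ on bounded subsets of }H_{30},\\
|F(\bv)|\le o(1)\big(1+\|\bv\|_{30}^2\big)+C\eps^2\|\bv\|_{30}^6 .
\end{gathered}
\end{equation}
Let $\mathsf d(\bv)$ be the distance from $\bv$ to $\cM_\eps$ in $H_{10}$. We show that the first square controls $\mathsf d^2$ on average, and that $F$ is negligible compared with it.

\begin{lemma}\label{la:rigidity}
If $J$ is fixed sufficiently large, then $\av{\mathsf d^2}\le C\av{\|G-G_*\|^2}$ for small $\eps$ and all periodic $\bv$.
\end{lemma}

\begin{proof}
Let $\mathsf d_B$ be the distance to $\cM_\eps$ with respect to $\|\cdot\|_B$. We first show that
\begin{equation}\label{eq:chain}
\av{\mathsf d^2}\le C_0\av{\mathsf d_B^2}
\end{equation}
with $C_0$ independent of $J$. Elements of $\cM_0$ and their tangent vectors are analytic in $x$. So restriction to $\frac12B\times I$ embeds $\cM_0$, and also $\cM_\eps$, uniformly for small $\eps$. For $\bq,\bq'\in\cM_\eps$ it follows that
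\[
\|\tau_y(\bq-\bq')\|_B\le C(1+|y-x|)\,\|\tau_x(\bq-\bq')\|_{\frac12B}.
\]
Let $\bq_x\in\cM_\eps$ minimize $\|\tau_x(\bv-\bq)\|_B$. Compare consecutive $\bq_x$ along the segment from $0$ to $y$, in $N=\lceil2|y|\rceil$ equal steps. This gives
\[
\|\tau_y(\bv-\bq_0)\|_B\le C(1+|y|)\sum_{i=0}^N\mathsf d_B(\tau_{iy/N}\bv).
\]
Square, integrate against $(1+|y|)^{-20}$, and average over the translates of $\bv$ to obtain \eqref{eq:chain}.

Next, for each $\bv$ there is $\bq\in\cM_\eps$ with
\begin{equation}\label{eq:pointwise}
|\bs c(\bv-\bq)|+|\cP(\bv-\bq)|_{30}\le C_J\|G-G_*\|.
\end{equation}
If $\bs c(\bv)$ lies in a sufficiently small fixed neighbourhood of $\bs c(\cM_0)$, take $\bq=\pi\bv$. Then $G_*=G(\bq)$, and $\bs c(\bv-\bq)$ is normal to $\bs c(\cM_\eps)$. By Lemma \ref{la:quadrics}, $\mathrm dG_1$ is uniformly injective on such normal vectors, which gives \eqref{eq:pointwise}. Outside this neighbourhood, $|G_1(\bs c)|\ge(1+|\bs c|)/C_J$ and $G_*=o(1)$, so any $\bq$ will do.

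The components $c_j$ with $|j|\le6$ already embed $\cM_\eps$. Comparing $\bq$ with a point that realizes $\mathsf d(\bv)$, we get $\|\bv-\bq\|_{10}\le C_1\big(\mathsf d+|\bs c(\bv-\bq)|\big)$, with $C_1$ independent of $J$. Lemma \ref{la:jet} and \eqref{eq:pointwise} now give
\[
\mathsf d_B\le C_1\delta\,\mathsf d+C_J\|G-G_*\| .
\]
Choose $\delta$, and with it $J$, so that $4C_0C_1^2\delta^2\le1$, and insert this into \eqref{eq:chain}.
\end{proof}

We now fix this $J$.

\begin{lemma}\label{la:null}
There is a functional $\tilde F$ on $H_{10}$ with $\av{\tilde F}=\av F$ for all periodic fields, such that
\[
\big|\tilde F(\bv)-(\cE_\eps-\cE_0)\big|\le\big(o(1)+C\eps^2\|\bv\|_{10}^4\big)\,\mathsf d(\bv)^2 .
\]
\end{lemma}

\begin{proof}
Translations act on families $\ell=(\ell_{\bq})_{\bq\in\cM_\eps}$ of linear functionals by
\[
(\mathsf T_y\ell)_{\bq}(\bphi)=\ell_{\tau_y\bq}(\tau_y\bphi).
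\]
Let $\cL_1,\cL_2$ be the commuting generators of this action. Identities involving them are tested on fields $\bphi$ with all horizontal derivatives in $H_{10}$. On vectors tangent to $\cM_\eps$, the $\cL_i$ are the Lie derivatives of one-forms along the translation flow.

Take $\ell_{\bq}=\mathrm dF_{\bq}$. By \eqref{eq:identity} and Proposition \ref{prop:branch}(i), the average $\av F$ is stationary on $\cM_\eps$ under variations of both the field and the lattice.

\emph{Step 1: $\ell$ is a divergence.} Fix a radial $\rho\in C_c^\infty(B)$ with integral one. Let $\ell^y_{\bq}(\bphi)=\ell_{\bq}(\rho(\cdot-y)\bphi)$, so that $\ell=\int\ell^y\dif y$. The expression
\[
\int(\mathsf T_{-y}\ell^y)_{\bq}(\bphi)\dif y=\int\ell_{\tau_{-y}\bq}\big(\tau_{-y}(\rho\bphi)\big)\dif y
\]
is a multiple of the first variation of $\av F$ in the direction of the periodization of $\rho\bphi$. So it vanishes. Writing $\ell^y-\mathsf T_{-y}\ell^y$ as an integral along a segment, we obtain
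\begin{equation}\label{eq:flux}
\ell=\cL_1j^1+\cL_2j^2,\qquad j^i=\int_{\R^2}\int_0^1y_i\,\mathsf T_{-sy}\ell^y\dif s\dif y .
\end{equation}
We have $\|\rho(\cdot-y)\tau_{-sy}\bphi\|_{30}\le C(1+|y|)^{-20}\|\bphi\|_{10}$. Each derivative in $(X,R)$ costs at most a factor $1+|y|$. By \eqref{eq:small}, $j^i\to0$ in $C^6$ with values in the dual of $H_{10}$. Under rotations, $(j^1,j^2)$ transforms as a vector.

\emph{Step 2: the tangential averages vanish.} Pull back $j^i$ to a one-form on $\T\times SO(2)$, and let $\bar\jmath^{\,i}$ be its average over $X$. We claim that $\bar\jmath^{\,i}=0$. By equivariance it suffices to consider $R=\mathrm{Id}$.

Let $\vartheta$ be the angle of $R$. The vector $(\bar\jmath^{\,i}(\partial_\vartheta))_{i=1,2}$ is invariant under the rotation through $\pi/3$, so it is zero.

For a $2\times2$ matrix $K$, let $\bphi_X=(Kx\cdot\nabla)\bU_\eps(X+k_\eps x,z)$. Stationarity under changes of the lattice says that $\fint\ell_{\iota_\eps(X)}(\bphi_X)\dif X=0$. Moreover,
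\[
\tau_y\bphi_X=\bphi_{X+k_\eps y}+(Ky\cdot\nabla_X)\iota_\eps(X+k_\eps y).
\]
Inserting \eqref{eq:flux} gives $\sum_{i,l}K_{li}\,\bar\jmath^{\,i}(\partial_{X_l})=0$. Since $K$ is arbitrary, the claim follows.

\emph{Step 3: the flux can be made exact along $\cM_\eps$.} Consider one-forms proportional to $\exp(i\nu\cdot X)$, where $\nu\ne0$ is a dual vector. On them $\cL_l=ik_\eps(R\nu)_l+N_l$, where $N_l$ maps $\mathrm dX_1,\mathrm dX_2$ to multiples of $\mathrm d\vartheta$ and annihilates $\mathrm d\vartheta$. So $\mathcal A=\cL_1^2+\cL_2^2$ equals $-k_\eps^2|\nu|^2$ plus a term of size $O(|\nu|)$ whose square is zero. Hence $\mathcal A$ is invertible on forms with zero average, and the inverse is bounded from $C^r$ to $C^{r-1}$. The same holds for functions.

On $\cM_\eps$ define the one-form $b$ and the functions $\Psi_0^i$ by
\[
b=\mathcal A^{-1}(\cL_1j^2-\cL_2j^1),\qquad \Psi_0^i=\cL_i\mathcal A^{-1}\big(F-\cE_\eps+\cE_0\big).
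\]
By \eqref{eq:flux} and Step 2, on tangent vectors we have
\[
j^1+\cL_2b=\mathrm d\Psi_0^1,\qquad j^2-\cL_1b=\mathrm d\Psi_0^2 .
\]
Extend $b_{\bq}$ to all fields by composing it with $\mathrm d\pi_{\bq}$. The extension involves only the $c_j$, so its derivatives $\cL_ib$ are bounded functionals on $H_{10}$. Replace $(j^1,j^2)$ by $(j^1+\cL_2b,\ j^2-\cL_1b)$. The identity $\ell=\cL_1j^1+\cL_2j^2$ is preserved, and $j^i,\Psi_0^i\to0$ in $C^3$.

\emph{Step 4: the null Lagrangian.} Set
\[
\Psi^i(\bv)=\varphi\,\big(\Psi_0^i(\pi\bv)+j^i_{\pi\bv}(\bv-\pi\bv)\big).
\]
By Step 3, $\mathrm d\Psi^i_{\bq}=j^i_{\bq}$ for $\bq\in\cM_\eps$. Also $\Psi^i\to0$ in $C^2$ on bounded subsets of $H_{10}$, and $|\Psi^i|\le o(1)(1+\|\bv\|_{10})$. Define
\[
\tilde F(\bv)=\int\Big(\rho(y)F(\tau_y\bv)+\sum_{i=1}^2\partial_i\rho(y)\,\Psi^i(\tau_y\bv)\Big)\dif y .
\]
Then $\av{\tilde F}=\av F$, because $\int\partial_i\rho=0$. On $\cM_\eps$, integration by parts gives
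\[
\mathrm d\tilde F=\int\rho(y)\,\mathsf T_y\big(\ell-\cL_1j^1-\cL_2j^2\big)\dif y=0 .
\]
So $\tilde F$ is constant on the connected manifold $\cM_\eps$. By \eqref{eq:identity} the constant is $\cE_\eps-\cE_0$.

On a large fixed ball in $H_{10}$ the lemma now follows from Taylor's formula. Outside this ball $1+\|\bv\|_{10}\le C\mathsf d(\bv)$, and it follows from the growth bounds for $F$ and $\Psi^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\bv$ be a minimizer on an arbitrary lattice. By \eqref{eq:identity} and Lemmas \ref{la:apriori}, \ref{la:rigidity} and \ref{la:null},
\[
\cE(\bv)\ge\cE_\eps+\big(C^{-1}-o(1)\big)\av{\mathsf d^2},
\]
uniformly in the lattice. Hence every periodic field has $\cE\ge\cE_\eps$. A field with equality is a minimizer, so $\mathsf d=0$ and it belongs to $\cM_\eps$. Conversely, all elements of $\cM_\eps$ have energy $\cE_\eps$. Finally, $E_*=\eps^4\cE_\eps$.
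\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
Repeat $\bphi$ periodically with respect to a large multiple of the lattice of $\m_\eps$. Theorem \ref{thm:main} shows that the energy difference is nonnegative. In case of equality, the perturbed field is the image of $\m_\eps$ under a motion and agrees with $\m_\eps$ over a unit disc. Restriction to such a disc is injective on $\cM_\eps$, so $\bphi=0$. The statement on the Hessian follows by density.

For the last claim, cut off $\m-M\ein_3$ within distance one of the boundary of $[-r,r]^2$ and extend periodically. This changes the energy in the square by $O(r)$.
\end{proof}

\appendix
\section{The surface mode}

We prove Theorem \ref{thm:surface} and verify \eqref{eq:reversal}.

\paragraph{The dispersion relation.}
Let $d=\infty$. The essential spectrum of \eqref{eq:form} is that of the whole line and lies in $[-1,\infty)$. For every $d$ the form is bounded below by $k^2-2k-1$. So we look for eigenvalues $-1-\nu^2$ with $k,\nu>0$.

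The equation is $-\Delta\m+2\nabla\times\m+(1+\nu^2)\m=0$, and the natural boundary conditions are
\[
f_1'+f_2=f_2'-f_1=f_3'=0 .
\]
Put $\kappa=1+i\nu$ and $p_0^2=k^2+1+\nu^2$ with $p_0>0$. Let $p=\alpha-i\beta$, with $\alpha,\beta>0$, satisfy $p^2=k^2-\kappa^2$. The decaying solutions are combinations of Beltrami fields and a gradient:
\begin{equation}\label{eq:ansatz}
f=\Re\Big[\frac\zeta p\,(p,-\kappa,-k)\,\mathrm e^{-pz}\Big]+\zeta_0\,(-k,0,p_0)\,\mathrm e^{-p_0z},\qquad\zeta\in\C,\ \zeta_0\in\R .
\end{equation}
The last two boundary conditions force $(\zeta,\zeta_0)$ to be a real multiple of $(p_0^2+ik^2/\nu,\ k)$. So the eigenvalues are simple, and we take this pair. The first boundary condition becomes
\[
\Theta(k,\nu):=\Re\Xi-k^2p_0=0,\qquad\Xi=\zeta\,(p^2+\kappa)/p\ne0 .
\]

Use the coordinates $a=\alpha^2>0$ and $b=\beta^2\in(0,1)$, and let $s=a+b$. Then
\[
\nu^2=ab,\quad k^2=(1+a)(1-b),\quad p_0^2=2+a-b,\quad\frac{p^2+\kappa}p=\frac{\alpha(1+a)+i\beta(1-b)}s .
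\]
With $Y=\alpha p_0/(1-b)$ we find $\Theta=\frac{(1+a)(1-b)^2}{\alpha s}(Y^2-sY-1)$. So $\Theta$ is a positive multiple of
\[
\Phi=\log Y^2-2\operatorname{arsinh}\frac s2=\log\frac{a(2+a-b)}{(1-b)^2}-2\operatorname{arsinh}\frac s2 .
\]

\paragraph{The critical wave number.}
We have to maximize $ab$ on $\{\Phi=0\}$. If $s\ge1$, then $a\ge(1-b)s$ and $p_0^2>(1-b)(s+2)$. Hence $Y^2>s(s+2)\ge\exp(2\operatorname{arsinh}\frac s2)$ and $\Phi>0$. If $s\le1$, then $\partial_a\Phi\ge1/a-1>0$. The zero set is therefore a smooth graph over $0<b<1$ with $s<1$, and the maximum is attained.

Since $\Phi(0.372,0.42)<0$, the maximum exceeds $0.156$. For $b\le0.47$ we have
\[
(0.8-b)(2.8-2b)>2.182\,(1-b)^2,
\]
which gives $\Phi(0.8-b,b)>0$. So $s<0.8$ on this part of the graph. In particular every maximizer has $b>0.3$.

Let $D=a\partial_a-b\partial_b$. At a maximizer,
\begin{equation}\label{eq:lagrange}
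0=D\Phi=1+\frac s{s+2-2b}-\frac{2b}{1-b}+\frac{2(2b-s)}{\sqrt{s^2+4}} .
\end{equation}
If $b\ge0.47$, the right side is at most $1+\frac1{3-2b}-\frac{2b}{1-b}+b-\frac{0.156}b$. This is negative at $b=0.47$ and decreasing. Hence all maximizers lie in the region $0.3<b<0.47$, $s<0.8$. There
\[
D^2\Phi\ge\frac{2b}{(1-b)^2}+\frac{2a(1-2b)-2b}{(2+a-b)^2}-s\ge\frac{3b}{2(1-b)^2}-0.8>0 .
\]
The region meets each curve $ab=\mathrm{const}$ in a connected arc, so the maximizer is unique. In the coordinates $(k,\nu)$, the vector field $D$ is a positive multiple of $\partial_k$. Thus $\Phi_k=0$, $\Phi_{kk}>0$ and $\Phi_\nu\ne0$ at the maximizer, which gives $\omega_\infty''(k_\infty)>0$. Finally $0.156<ab\le s^2/4<0.16$, which is the bound on $\lambda_\infty$.

\paragraph{The profile.}
At the maximizer $0.789<s<0.8$. For such $s$, the right side of \eqref{eq:lagrange} is decreasing in $b\in[0.3,0.47]$, positive at $b=0.415$ and negative at $b=0.425$. Hence
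\[
0.415<b<0.425,\qquad0.367<a<0.385 .
\]
The unnormalized eigenfunction \eqref{eq:ansatz} is
\begin{equation}\label{eq:profile}
\begin{aligned}
f_1&=\mathrm e^{-\alpha z}\big(p_0^2\cos\beta z-k^2\nu^{-1}\sin\beta z\big)-k^2\mathrm e^{-p_0z},\\
f_2&=\mathrm e^{-\alpha z}\big((P+\nu Q)\cos\beta z+(Q-\nu P)\sin\beta z\big),\\
f_3&=k\,\mathrm e^{-\alpha z}\big(P\cos\beta z+Q\sin\beta z\big)+kp_0\,\mathrm e^{-p_0z},
\end{aligned}
\end{equation}
where $P=(1-s-a^2)/(\alpha s)$ and $Q=(1+s-b^2)/(\beta s)$. The bounds above give
\begin{gather*}
\alpha\in(0.605,0.621),\quad\beta\in(0.644,0.652),\quad p_0\in(1.393,1.404),\quad k\in(0.886,0.901),\\
\nu\in(0.394,0.4),\quad P\in(0.10,0.16),\quad Q\in(3.10,3.19).
\end{gather*}
Inserting them into \eqref{eq:profile} yields the following values, each with error less than $0.09$:
\[
\begin{array}{c|rrrrr}
z&0&0.5&1&1.5&2\\\hline
f_1&1.16&0.50&-0.01&-0.32&-0.46\\
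f_2&1.38&1.69&1.61&1.33&0.99\\
f_3&1.37&1.36&1.28&1.11&0.88
\end{array}
\]
It also yields $6f_3(0)>7.9$, $|f_i''|\le5$, $f_3\ge0$ on $[0,4.5]$, and $|f|\le5.7\,\mathrm e^{-0.6z}$ for $z\ge2$.

On $[0,2]$ each $f_i$ therefore differs from the piecewise linear interpolant of the table by at most $0.25$. It follows that $0<f_3\le2$ and $f_\parallel^2\le5f_3$ on $[0,2]$; by convexity it suffices to check this at the nodes. On $[0,1.5]$ we have $f_3\ge0.86$ and $f_2\ge1.08$. If $g_0$ is the contribution of $[0,2]$ to $g$, then
\[
g_0\ge1.7,\qquad g\ge g_0-\int_{4.5}^\infty|f|^3\ge g_0-0.04>0 .
\]
So $d=\infty$ is regular.

The two entries in the definition of $\sigma_1$ are the integrals of
\[
\tfrac32f_3^4+f_3^2f_\parallel^2\qquad\text{and}\qquad\tfrac18\big(3f_3^4+2f_3^2f_\parallel^2+3f_\parallel^4\big).
\]
Both are at most $\max\{2f_3^2,\frac34f_\parallel^2\}\,(f_3^2+\frac12f_\parallel^2)$, and both are at most $\frac32|f|^4$. Use the first bound on $[0,2]$ and the second beyond. This gives
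\[
\sigma_1\le4g_0+5.5<7.9\,(g_0-0.04)\le6gf_3(0).
\]
The inequality $\sigma_1<6gf_3(0)$ is homogeneous in $f$. So \eqref{eq:reversal} holds at $z=0$ with $\sigma=\sigma_1$.

\paragraph{Thick films.}
For finite $d$, the form \eqref{eq:form} is invariant under $z\mapsto d-z$, $f_1\mapsto-f_1$. Replace the exponentials in \eqref{eq:ansatz} by hyperbolic functions of $d/2-z$. For modes with $f_3$ even, the same elimination gives
\[
\Re\big(\Xi\coth(pd/2)\big)=k^2p_0\coth(p_0d/2).
\]
For odd modes, $\coth$ is replaced by $\tanh$.

Eigenvalues with $\nu^2\ge0.15$ have $(k,\nu)$ in a fixed compact subset of $(0,\infty)^2$, since $\nu^2\le2k-k^2$. On this set both equations converge in $C^2$ to $\Theta=0$ as $d\to\infty$. So for large $d$ each parity has a unique, nondegenerate maximum of $1+\nu^2$. Since $p_0>\alpha$, the two maxima are
\[
\lambda_\infty\pm c\,\mathrm e^{-\alpha d}\,\Re\big(\Xi\,\mathrm e^{i\beta d}\big)+o(\mathrm e^{-\alpha d})
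\]
with a constant $c\ne0$. For an unbounded set of $d$ the even maximum is strictly larger. Its eigenfunction converges to \eqref{eq:profile} at both surfaces, with the same sign of $f_3$ and with uniform exponential decay. Hence $g\ne0$, and these $d$ are regular.

\paragraph{Thin films.}
Substitute $f_1+if_2=\mathrm e^{iz}(\tilde f_1+i\tilde f_2)$ and rescale $I$ to $(0,1)$. Then $d^2$ times the operator is the Neumann Laplacian plus $d^2$ times a bounded matrix potential that is analytic in $(k,d)$. By analytic perturbation theory \cite{Kato}, the three lowest eigenvalues of \eqref{eq:form} are those of an analytic $3\times3$ matrix, which at $d=0$ equals
\[
\begin{pmatrix}k^2-1&0&0\\0&k^2-1&-2k\\0&-2k&k^2\end{pmatrix}.
\]
Up to a shift of $\lambda$, this is the linearization in \cite{LM} with DMI and anisotropy constants equal to one.

Its lowest eigenvalue $k^2-\frac12-(\frac14+4k^2)^{1/2}$ has a unique nondegenerate minimum at $k^2=15/16$. There it is simple, with eigenvector $(0,\sqrt{5/3},1)$. For this constant profile, $6gf_3=11d$ and $\sigma_1=19d/6$. The rescaled eigenfunctions converge uniformly as $d\to0$. So all small $d$ are regular, and \eqref{eq:reversal} holds on $[0,d]$ with $\sigma=\sigma_1$. \qed

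\end{document}
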